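\documentclass[aps,prl,onecolumn,amsmath,amssymb]{revtex4}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\stat}[1]{\medskip\noindent\textbf{#1.}\ }
\newcommand{\prf}{\smallskip\noindent\emph{Proof.}\ }
\newcommand{\done}{\hfill$\square$\medskip}

\begin{document}

\title{Proof of the Onset of Modulation at the Peschel-Emery Line\\ of the Quantum ANNNI Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the ground state of the quantum ANNNI chain near the Peschel-Emery line, for every frustration ratio $0<\kappa<1/2$. We prove that this line is a disorder line: the spin-spin correlation function is positive at all distances just below it and is spatially modulated just above it. We also prove that the modulation parameter vanishes with exponent $\beta_q=1/2$. Both statements previously rested on numerical and heuristic evidence. They follow from a formula for the correlation function which holds uniformly across the line and has a Bessel scaling limit. The amplitude of the square root law is expressed through the front velocity of a branching process and is enclosed between explicit bounds.
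\end{abstract}

\maketitle

The ANNNI model is the simplest Ising system in which competing interactions produce modulated correlations~\cite{Selke}. It has not been solved in two dimensions, and much of what is known comes from its Hamiltonian limit, a spin $1/2$ chain in a transverse field. The same chain is dual to the interacting Kitaev chain~\cite{KST,MA}.

With open ends, and in units of the nearest-neighbor coupling, the Hamiltonian is
\be
H=-\sum_j\sigma^z_j\sigma^z_{j+1}+\kappa\sum_j\sigma^z_j\sigma^z_{j+2}-B\sum_j\sigma^x_j .
\ee
We write $C(d)$ for the ground state correlation $\langle\sigma^z_0\sigma^z_d\rangle$ when both ends recede to infinity. For $\kappa<1/2$ the accepted picture is a ferromagnet at small $B$, followed by a paramagnet. Inside the paramagnet, at a \emph{disorder line} $B_{c,2}(\kappa)$, the exponential decay of $C(d)$ acquires a factor $\cos(\pi qd+\varphi)$, with $q\sim A(B-B_{c,2})^{\beta_q}$.

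Peschel and Emery~\cite{PE} found that on the line
\be
B=B_0\equiv\frac1{4\kappa}-\kappa
\ee
the Hamiltonian generates a kinetic Ising model, so that $C(d)=(2\kappa)^d$. It has been conjectured that this is the disorder line. The difficulty is that the exact solution gives only the ground state, and only on the line.

In this Letter we prove the conjecture in a neighborhood of the whole line and determine the form of the onset. Throughout, $t=2\kappa$ and $s=\sqrt{1-t^2}$.

\stat{Theorem}
\emph{Fix $0<\kappa<1/2$. There are $\eta>0$ and a neighborhood of $B_0$ in which $C(d)$ exists and, uniformly in $B$ and $d\ge0$,}
\be\label{main}
C(d)=\frac{\rho^d}{\pi}\int_0^\pi a(ik\cos\theta)\,e^{ikd\cos\theta}\,d\theta+O\big((t-\eta)^d\big).
\ee
\emph{The numbers $\rho$ and $k^2$ are real. The function $a(u)$ is analytic for $|u|<\eta$ and real for real $u$. As $B\to B_0$ we have $\rho=t+O(B-B_0)$, the function $a$ converges uniformly to a limit with $a(0)=1$, and}
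\be\label{ksq}
k^2=\frac{s^4}{v}\,\frac{B-B_0}{B_0}+o(B-B_0),\qquad \frac{s^4}{1+t^2}<v<s^4 ,
\ee
\emph{where $v$ is the front velocity defined in Lemma 1. Consequently, for $B$ close to $B_0$:}

(i) \emph{If $B<B_0$, then $C(d)>0$ for all $d$, and $C(d)\sim c_0\,d^{-1/2}e^{-d/r}$ with $1/r=-\ln\rho-|k|$.}

(ii) \emph{If $B>B_0$, then $C(d)=c_0\,d^{-1/2}e^{-d/r}[\cos(\pi qd+\varphi)+O(1/d)]$ with $c_0>0$ and $1/r=-\ln\rho$, where}
\be\label{amp}
q=\frac k\pi\sim A\,(B-B_0)^{1/2},\qquad A^2=\frac{s^4}{\pi^2vB_0}.
\ee

(iii) \emph{If $B\to B_0$ and $d\to\infty$ with $k^2d^2\to x\in\mathbb R$, then $t^{-d}C(d)$ tends to the Bessel function $J_0(\sqrt x)$.}
\medskip

The closest earlier result is the DMRG study of Beccaria, Campostrini and Feo~\cite{BCF}. At six values of $\kappa$ they found $B_{c,2}=B_0$ to about four digits, and $\beta_q=1/2$. Sen~\cite{Sen} identified the two lines in a large-spin limit. Katsura, Schuricht and Takahashi~\cite{KST} proved a gap on the line by comparison with free fermions, a device we also use. Later numerical work on the phase diagram includes Ref.~\cite{MA}.

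The onset of oscillations is known exactly in the free-fermion XY chain~\cite{BM}. For interacting chains, F\'ath and S\"ut\H{o}~\cite{FS} and Nomura~\cite{Nomura} proposed that two branch points of the structure factor merge into a pole at the solvable point. Their arguments use an effective field theory or analyticity assumptions. We derive this scenario from the Hamiltonian, and we know of no earlier proof for the ANNNI chain.

The proof has three parts. We first study the dynamics on the line at complex momentum, where it describes a moving front. We then construct a transfer operator in the space direction and show that only two eigenvalues matter at each frequency, also off the line. Finally, first order perturbation theory decides on which side they become complex. Constants $C,c>0$ may depend on $\kappa$ and change from line to line.

We begin on the line. Put $\sigma_j=\sigma^z_j$ and $Z_j=\sigma_{j-1}\sigma_j$. After multiplication by $s^2/2B$,
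\be\label{resc}
H=-\frac{s^2}2\sum_j\sigma^x_j-\sum_j\big(JZ_j-J'Z_jZ_{j+1}\big),\qquad (J,J')=(1+\eps)\Big(t,\frac{t^2}2\Big),\qquad 1+\eps=\frac{B_0}B .
\ee
Let $\mu$ be the Ising measure in which the $Z_j$ are independent with mean $t$. At $\eps=0$, conjugation by $\sqrt\mu$ turns $H$, up to a constant, into the operator $K=\sum_jh_j$ on $L^2(\mu)$, where
\be
h_jf=c_j\,(f-f^j),\qquad c_j=\tfrac12(1-tZ_j)(1-tZ_{j+1}),
\ee
and $f^j$ is $f$ with $\sigma_j$ flipped. This is the kinetic Ising model of Ref.~\cite{PE}.

On each bond take the orthonormal basis $|0\rangle=1$, $|1\rangle=(Z-t)/s$, and put $|Z\rangle=t|0\rangle+s|1\rangle$ and $|Z^\perp\rangle=s|0\rangle-t|1\rangle$. Even functions of the spins are functions of the $Z_j$. Since $\sigma_j=\sigma_{j-1}Z_j$, odd functions are vectors that equal $|Z\rangle$ on the bonds far to the left. Acting on $1$, $Z_j$, $Z_{j+1}$ and $Z_jZ_{j+1}$, one checks that
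\be\label{babp}
h_j=n_jp_{j+1}+p_jn_{j+1},\qquad n=|1\rangle\langle1|,\quad p=|Z^\perp\rangle\langle Z^\perp| .
\ee
Call $|1\rangle$ a particle, and multiply each amplitude by $s/t$ per particle. Then $-K$ generates the \emph{biased annihilating branching process} (BABP)~\cite{NS,MST}. In this process each bond is refreshed at a rate equal to its number of occupied neighbors, and is then occupied with probability $s^2$. Such an equivalence between facilitated and annihilating dynamics is known from Ref.~\cite{JMS}.

We also need the decomposition
\be\label{split}
h_j=h^G_j+\frac{t^2}{1+t^2}|\chi\rangle\langle\chi|,\qquad \chi=s|01\rangle+s|10\rangle-2t|11\rangle ,
\ee
where $h_j^G/s^2$ is the projector on the complement of $|00\rangle$ and $|ZZ\rangle$. The operator $K^G=\sum_j h^G_j$ generates Glauber dynamics at rate $s^2$. Under it, the factors of a product of spins move as annihilating random walks, and each walker kills the product at rate
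\be
\Delta=\frac{s^2(1-t)^2}{1+t^2}.
\ee
At time $\tau$ the terms with two or more factors therefore have total weight at most $e^{-2\Delta\tau}$. By self-adjointness, $K\ge K^G\ge\Delta$ on the complement of the constants, and $K^G\ge2\Delta$ on the complement of the constant and linear functions.

Decompose a function of mean zero according to the position $j$ of its rightmost particle, the \emph{front}. Each component $f_j$ is a vector in the space $\mathcal H$ of the bonds behind the front, which we label $\dots,-2,-1$. By Eq.~(\ref{babp}), $K$ acts on $f(z)=\sum_jz^jf_j$ as
\be
K(z)=K_0-zV-z^{-1}V^\dagger,\qquad K_0=\sum_{j\le-2}h_j+p_{-1}+t^2n_{-1}+s^2,\qquad Vg=st\,g\otimes|1\rangle .
\ee
The linear functions correspond to the single vector $\Omega=|\cdots ZZ\rangle$. With $\phi=\Omega\otimes|Z^\perp\rangle$ we have $\Omega\otimes|1\rangle=s\Omega-t\phi$, and
\be\label{null}
K(z)\Omega=(1-t/z)\big(s^2\Omega-stz\,\Omega\otimes|1\rangle\big),\qquad K(z)^{\rm T}=K(1/z).
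\ee
In particular $\langle\Omega|K(1/t)=0$.

The odd part of $\mathcal H$ is $L^2$ of the Bernoulli measure of density $s^2$, with $\Omega$ the constant function. For $z=e^{i\vartheta}/t$, the semigroup $e^{-\tau K(z)}$ evolves the density of the BABP seen from its front, weighted by $e^{i\vartheta X_\tau}$. Here $X_\tau$ is the displacement of the front. Indeed, the two hopping terms describe an advance at rate $s^2$ and a retreat at rate $t^2n_{-1}$.

\stat{Lemma 1}
\emph{For $1\le|z|\le1/t$ and $z\ne1/t$, the spectral radius of $e^{-K(z)}$ is less than one. Near $z=1/t$, the operator $K(z)$ has a simple eigenvalue $E(z)=v(1-tz)+O((1-tz)^2)$, and the rest of the spectrum of $e^{-K(z)}$ lies in a disc of radius less than one. The number $v$ obeys the bounds in Eq.~(\ref{ksq}).}

\prf
Let $z=e^{i\vartheta}/t$ and $f\perp\Omega$, and put $\beta=(t+1/t)/2$. The hopping term of $K^G$ has norm $s^2t/(1+t^2)$. Hence
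\[
{\rm Re}\langle f,K^G(z)f\rangle\ge\langle f,K^G(e^{i\vartheta})f\rangle-2(\beta-1)\frac{s^2t}{1+t^2}\|f\|^2\ge\Delta\|f\|^2 .
\]
The $\chi$ terms of Eq.~(\ref{split}) behind the front are nonnegative. Let $M$ contract the bond $-1$ with $s\langle0|-2t\langle1|$. The $\chi$ terms at the front contribute
\[
\frac{t^2}{1+t^2}\Big[\,\|Mf+e^{i\vartheta}\beta sf\|^2-(\beta^2-1)s^2\|f\|^2\Big].
\]
The negative part equals $\frac14(1+t)^2\Delta\|f\|^2$. The component along $\Omega$ of the vector in the first norm is $(1+t^2)\langle\phi,f\rangle$. Therefore
\be\label{coerc}
{\rm Re}\langle f,K(z)f\rangle\ge\Big[1-\frac{(1+t)^2}4\Big]\Delta\|f\|^2+t^2(1+t^2)|\langle\phi,f\rangle|^2 ,
\ee
and the square bracket is positive for every $t<1$.

At $z=1/t$ the space $\Omega^\perp$ is invariant. By Eq.~(\ref{coerc}), zero is then a simple isolated eigenvalue and $e^{-\tau K(1/t)}$ is bounded uniformly in $\tau$. Analytic perturbation theory gives $E(z)$ and the claim about the remaining spectrum. By Eq.~(\ref{null}) the null vector is $\Omega-s^3t\,g$, where $g\perp\Omega$ solves $K(1/t)g=\phi$. Pairing the eigenvalue equation with $\Omega$ gives
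\be
v=s^4\big(1-t^4\langle\phi,g\rangle\big).
\ee
Equation~(\ref{coerc}) with $f=g$ yields $\langle\phi,g\rangle>t^2(1+t^2)\langle\phi,g\rangle^2$. Thus $0<\langle\phi,g\rangle<1/[t^2(1+t^2)]$, which proves the bounds on $v$.

Now take any $z$ with $|z|=1/t$. Adding a large multiple of $|\Omega\rangle\langle\Omega|$ makes ${\rm Re}\,K(z)$ strictly positive. So $e^{-K(z)}$ is a strict contraction plus a compact operator. If its spectral radius is at least one, it has an eigenvector $g$ with eigenvalue of modulus at least one, and $g$ is odd by Eq.~(\ref{coerc}).

Write $e^{-K(z)}=\sum_le^{il\vartheta}P_l$, where $P_l$ is the positivity preserving contribution of displacement $l$. Since $\sum_lP_l$ preserves total mass, the inequality $|\sum_l e^{il\vartheta}P_lg|\le\sum_l P_l|g|$ must be an equality. Moreover $P_0$ dominates $e^{-K_0}$. The dynamics behind a fixed front is ergodic, because an invariant function is independent of bond $-1$, hence of bond $-2$, and so on. An ergodic self-adjoint semigroup is positivity improving~\cite{Simon}. Equality therefore forces $g$ to have constant phase, and then $P_1g\neq0$ forces $e^{i\vartheta}=1$.

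Finally, $\|e^{-\tau K(z)}\|\le C$ on $|z|=1/t$, by domination in the odd part and by Eq.~(\ref{coerc}) in the even part. On $|z|=1$ the norm is at most $e^{-\Delta\tau}$. The three-circles theorem gives exponential decay in between.
\done

To leave the line we use the path representation of Eq.~(\ref{resc}). The spins flip independently at rate $s^2/2$, and trajectories carry the weight $\exp\int\sum_j(JZ_j-J'Z_jZ_{j+1})\,d\tau$. A \emph{cell} $y$ is one site during one interval $[n,n+1)$. A \emph{column} is a pair of adjacent sites at all times; conditioning on it decouples its two sides. A \emph{strip} is an interval of $w$ sites at all times. Its boundary data are the trajectories of the two adjoining columns, which may be any measurable functions with values in $[-1,1]$. Zero data give the open chain. We allow $J$ and $J'$ to vary from cell to cell.

Functions of finitely many cells are called \emph{local}. All functions below are bounded, measurable, and uniform limits of local ones. We write $\|F\|$ for the supremum norm, $\langle F;G\rangle$ for the covariance, and $\delta_yF$ for the largest change of $F$ when the cell $y$ alone is altered.

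The next two lemmas give mixing for arbitrary boundary data. They follow the ideas that a one-dimensional boundary cannot carry information far~\cite{MOS} and that a finite-size condition implies mixing at all scales~\cite{DS}.

\stat{Lemma 2}
\emph{Let $R$ be large, $w\le8R$, and let the couplings be within $e^{-R}$ of $(t,t^2/2)$.}

(a) \emph{Let $G$ depend on a time interval $I$. Its conditional expectation, given the spins outside the $l$-neighborhood of $I$, varies by at most $R^Ce^{-l/R^C}\|G\|$ when those spins and the boundary data outside this neighborhood are changed.}

(b) \emph{Let $w\ge R$, and let $G$ depend on the two leftmost sites during one unit of time. Then $\langle G\rangle$ varies by at most $e^{-cR}\|G\|$ under any change of the right boundary data. The same holds with left and right exchanged.}

\prf
Consider the dynamics with rates $c_j$ and frozen plus spins outside the strip. Up to factors at the initial and final times, the strip measure is its law $P$ weighted by $\exp\int U\,d\tau$. The potential $U$ consists of two boundary terms and the deviation of the couplings, so $|U|\le C$.

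One-dimensional Ising dynamics satisfies a logarithmic Sobolev inequality uniformly in the length and the boundary spins~\cite{LSI}. By hypercontractivity~\cite{DSC}, its transition probabilities and its equilibrium measure $\mu_w$ obey
\be\label{hyper}
|P_\tau(\sigma,\sigma')/\mu_w(\sigma')-1|\le e^{-c\tau}\qquad\text{for }\tau\ge C\ln R .
\ee
Over a time $C\ln R$ the weighted kernel thus lies between $R^{-C}\mu_w(\sigma')$ and $R^C\mu_w(\sigma')$. By Birkhoff's theorem it contracts Hilbert's projective metric by a factor $1-R^{-C}$. The vectors arriving at $I$ from the past and from the future are therefore fixed projectively up to $R^Ce^{-l/R^C}$. This proves (a) and the existence of the infinite-time limit. It also shows that the total weight of the future varies by at most a factor $R^C$ with the present configuration.

By (a), the derivative of $\langle G\rangle$ with respect to the couplings is at most $R^C\|G\|$. It is thus enough to prove (b) on the line. Again by (a), we may start from all spins plus at time $-T_0$ and stop at $T_0=R^C$, with error $e^{-R}$.

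The rates $c_j$ are attractive, so we can realize the dynamics monotonically with marked Poisson clocks of rate 2. Let $\sigma$ be this process, and let $\sigma'$ use the same clocks with the central spin frozen to plus. Let $P_1$ and $P_2$ be the law of the clocks weighted by the boundary terms evaluated on $\sigma$ and on $\sigma'$, respectively. Under $P_2$ the two halves of $\sigma'$ are independent, so the mean of $G(\sigma')$ does not depend on the right data.

Take sites $j_0$ near $w/4$ and $3w/4$, and put $T=\zeta w$ with $\zeta$ small. In the box $|j-j_0|\le w/16$ run two copies from time $n-T$, one with all initial and boundary spins plus and one with all minus. Let $\mathcal B_n$ be the event that, for either $j_0$, they disagree at $j_0$ at some time in $[n,n+1]$. For the first $T$ units of time, use instead the event that a time-ordered chain of clock rings joins the center to a site $j_0$.

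We have $P(\mathcal B_n)\le e^{-cR}$. Indeed, at time $n+1$ the probability of disagreement is half the difference of two magnetizations, which is small by Eq.~(\ref{hyper}) and the decay of correlations in $\mu$. An earlier disagreement lasts until then with probability at least $e^{-2}$. For the initial event one counts chains.

If no $\mathcal B_n$ occurs, monotonicity gives $\sigma=\sigma'$ at both sites $j_0$, and hence between these sites and the ends. Conditioned on this, $P_1$ and $P_2$ coincide. It remains to bound $P_i(\mathcal B_n)$. Condition on the past and use the bound on the weight of the future:
\[
P_i(\mathcal B_n)\le R^C\max\frac{\E[\mathcal W\,1_{\mathcal B_n}]}{\E[\mathcal W]} .
\]
Here $\mathcal W\in[e^{-CT},e^{CT}]$ is the weight gathered in the time window of $\mathcal B_n$, and the maximum is over initial configurations. Unless a chain of $w/9$ rings reaches an end within this window, $\mathcal W$ equals a function of the clocks within $w/8$ of the ends. Those clocks are independent of $\mathcal B_n$. Such a chain has probability at most $(C\zeta)^{w/9}$, which beats $e^{CT}$ for small $\zeta$. Hence $P_i(\mathcal B_n)\le e^{-cR}$, and a sum over $|n|\le T_0$ proves (b).
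\done

\stat{Lemma 3}
\emph{There is $\gamma>0$ such that, for couplings close enough to $(t,t^2/2)$, in every strip and for all boundary data,}
\be\label{cov}
|\langle F;G\rangle|\le C\|G\|\sum_ye^{-\gamma\,{\rm dist}(y,Y)}\,\delta_yF .
\ee
\emph{Here $G$ depends on a rectangle $Y$ of at most six sites and any duration, and ${\rm dist}$ is the $\ell^1$ distance.}

\prf
Fix $R$ large and let first $w\le8R$. Set the cells of $F$ to zero in order of increasing time distance $l$ from $Y$. The $l$th increment depends only on cells at time distance at least $l$, and is bounded by the sum of $\delta_yF$ at distance $l$. Lemma 2(a) gives
\be\label{cov0}
|\langle F;G\rangle|\le\|G\|\sum_yR^Ce^{-l(y)/R^C}\delta_yF .
\ee
The same holds for two independent strips. Suppose that $G$ is as in Lemma 2(b) and that $F$ depends only on a column at least $R$ sites away. Conditioning on that column, we may replace each coefficient in Eq.~(\ref{cov0}) by its minimum with $Ce^{-cR}$.

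In a wider strip choose columns separated from each other and from the boundary by between $R$ and $3R$ sites. Let $F_{-1}=F$, and let $F_0$ be its conditional expectation given all these columns. For $m\ge1$ let $F_m$ be the conditional expectation of $F_{m-1}$ given the columns whose index has the parity of $m$.

Let $N(F)$ denote the sum in Eq.~(\ref{cov}), with $\gamma$ a large negative power of $R$. Changing one cell of a column multiplies the weight in each adjacent strip by a local function that is bounded above and below. So Eq.~(\ref{cov0}) gives $N(F_0)+N(F_1)\le C_RN(F)$. For $m\ge2$, the function $F_{m-1}$ depends only on columns of the other parity, and the improved bound gives
\[
N(F_m)\le R^Ce^{-cR}N(F_{m-1})\le\tfrac12N(F_{m-1}).
\]
The same holds without the exponential weights, so $F_m\to\langle F\rangle$. Thus $\langle F;G\rangle=\sum_{m\ge0}\langle G(F_{m-1}-F_m)\rangle$. Each term is the mean of a conditional covariance in the at most two strips that meet $Y$. By Eq.~(\ref{cov0}) it is at most $C_R\|G\|N(F_{m-1})$, and the sum converges.
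\done

A change of the boundary data or of the couplings in one cell is a local reweighting, so Eq.~(\ref{cov}) bounds its effect. It follows that the half-plane and full-plane limits exist and obey Eq.~(\ref{cov}). In particular $C(d)$ exists. Expectations are continuously differentiable in $J$ and $J'$, and the derivatives are sums of covariances. At $\eps=0$ the full-plane measure is the stationary kinetic Ising process.

We now define the transfer operator. For a function $F$ of one column, let
\be
\T F(\xi)=\big\langle F(\sigma_{-1},\sigma_0)\,\big|\,(\sigma_0,\sigma_1)=\xi\big\rangle .
\ee
Then $\T^LF$ is the conditional expectation of $F$ placed $L$ sites to the left.

For an interval $I=[m,n]$ of time cells let $\xi^I$ be $\xi$ set to zero outside $I$, and put $|I|=n-m$. Define
\[
F_I(\xi)=F(\xi^{[m,n]})-F(\xi^{(m,n]})-F(\xi^{[m,n)})+F(\xi^{(m,n)})\quad(m<n),\qquad F_{[m,m]}(\xi)=F(\xi^{[m,m]})-F(0).
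\]
Then $F=F(0)+\sum_IF_I$. We call $F_I$ an \emph{atom}; it vanishes when either end cell of $I$ is zero. We work modulo constants, with the norm $\|F\|_b=\sum_Ie^{b|I|}\|F_I\|$, where $0<b\le\gamma/8$ is small.

Let $\mathcal X_b$ be the Banach space of sums of atoms on the intervals $[0,n]$. With $S$ the unit time shift, put
\[
\hat F(\omega)=\sum_Ie^{-i\omega\min I}S^{-\min I}F_I\in\mathcal X_b .
\]
Since $\T$ commutes with $S$, it acts on $\hat F(\omega)$ through an operator $\T(\omega)$ on $\mathcal X_b$. We take $|{\rm Re}\,\omega|\le\pi$, and constants may now depend on $b$.

Let $f$ be an atom on $[0,n]$ with $\|f\|\le1$, and let $p$ be the larger of the distances of the two ends of $I$ from $[0,n]$. Lemma 3 gives
\be\label{atoms}
\|(\T^Lf)_I\|\le Ce^{-\gamma p},\qquad \|\partial_\eps(\T f)_I\|\le C(n+p+1)^2e^{-\gamma p/2}.
\ee
For the second bound, write $\partial_\eps\T f$ as a sum of covariances of $f$ with single-cell energies. Those within distance $p/2$ of $f$ are insensitive to the far end of $I$, and the others are themselves small.

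There are at most $l+1$ intervals with given $p$ and $|I|=n+2p-l$, and they have $|\min I|\le p+l$. Summing Eq.~(\ref{atoms}), we find that $\T(\omega)$ is analytic for $|{\rm Im}\,\omega|<b/2$, and that for $|{\rm Im}\,\omega|\le b/8$
\be\label{bounds}
\|\T_\eps(\omega)^Lf\|_b\le C\|f\|_b,\qquad \|(\T_\eps(\omega)-\T_0(\omega))f\|_{b/2}\le C|\eps|\,\|f\|_b .
\ee
Let $\lambda_*\le1$ be the largest spectral radius of $\T_0(\omega)$ over real $\omega$, and put $\bar\lambda=\max(\lambda_*,t)$.

\stat{Lemma 4}
\emph{For small $b$, let $\alpha=e^{-\gamma/4}\bar\lambda$. There is $L$ such that, for small $\eps$ and real $\omega$, the operator $\T_\eps(\omega)^L$ is compact on atoms of bounded length and has norm at most $\alpha^L$ on all sufficiently long atoms. Its range consists of functions that are continuous in the weak-$*$ topology of trajectories.}

\prf
Let $L\ge4$. If boundary data converge weak-$*$ on a finite interval, the reweighting factor converges boundedly for every trajectory, so the measures converge in total variation. The functions $(\T^Lf)_I$ with $\|f\|\le1$ are therefore equicontinuous on a compact set. The Arzel\`a-Ascoli theorem and Eq.~(\ref{atoms}) give compactness and continuity.

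Let $\Theta_L$ be the largest change of $\T^LF$, for $\|F\|\le1$, when $\xi$ is altered in one unit of time. Such a change at time $m$ has a local density $G_m$ of mean one. Let $\Phi_m$ be the conditional expectation of $G_m-1$ given the column of $F$. Then $\langle|\Phi_m|\rangle\le\Theta_L$. Lemma 3, in the strip between the two columns, gives $\|\Phi_m\|\le Ce^{-\gamma L}$.

The same lemma shows that $G_m$ and $G_{m'}$ decorrelate as $|m-m'|\to\infty$, with or without the conditioning. The second difference of $\T^LF$ at the times $m$ and $m'$ is thus $\langle F\Phi_m\Phi_{m'}\rangle+o(1)$. It is bounded by $Ce^{-\gamma L}\Theta_L+o(1)$, uniformly in $F$, $\xi$ and $\eps$. Atoms are second differences. So for an atom $f$ on $[0,n]$, as $n\to\infty$,
\be\label{long}
\frac{\|\T(\omega)^Lf\|_b}{\|f\|_b}\le C\sum_{p,l}(l+1)e^{b(2p-l)}\min\big(e^{-\gamma p},e^{-\gamma L}\Theta_L\big)+o(1)\le C\big(e^{-\gamma L}\Theta_L\big)^{1-4b/\gamma}+o(1).
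\ee

To estimate $\Theta_L$, note that setting the cells outside $[-l,l]$ to zero changes $\Phi_0$ by at most $Ce^{-\gamma l}$. Taking $F$ to be the sign of this truncation, we may restrict the definition of $\Theta_L$ to functions on $[-l,l]$, with error $Ce^{-\gamma l}$. In particular $\Theta_L$ is continuous in $\eps$.

Such functions have $\|F\|_b\le Ce^{2bl}$, and the atoms of $\T^LF$ are Fourier coefficients of $\T(\omega)^L\hat F(\omega)$. At $\eps=0$ and for any $\lambda>\bar\lambda$ this gives
\[
\Theta_L\le C_\lambda\lambda^Le^{2bl}+Ce^{-\gamma l}.
\]
Choose $l\simeq\gamma^{-1}L\ln(1/t)$. For small $b$, and $\lambda$ near $\bar\lambda$, the main term in Eq.~(\ref{long}) is then at most $C(e^{-\gamma/2}\bar\lambda)^L$. Take $L$ large and then $\eps$ small.
\done

Thus the essential spectral radius of $\T_\eps(\omega)$ is at most $\alpha$. The remaining eigenvalues at $\eps=0$ are identified by Lemma 1.

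\stat{Lemma 5}
\emph{We have $\bar\lambda=t$, so that $\alpha<t$. There is $\alpha'\in(\alpha,t)$ such that, for real $\omega$, the spectrum of $\T_0(\omega)$ in $|\lambda|>\alpha'$ has total algebraic multiplicity at most two. It consists only of numbers $1/z$ with $z$ near $1/t$ and $E(z)=\pm i\omega$.}

\prf
For a local function $G$ of the column put $\ell_Gf=\sum_me^{i\omega m}\langle S^mf;G\rangle$. By Lemma 3, $|\ell_Gf|\le C\|G\|_b\|f\|_b$.

These functionals separate the continuous elements of $\mathcal X_b$. Suppose that they all vanish on $f$. Then $\ell_Gf=0$ whenever $\|G\|_b<\infty$. By conditioning on the column $(0,1)$, this extends to every local function $G$ of the sites $-2,\dots,3$. Let $\Pi$ be the conditional expectation that resamples the column in a finite time window. It is self-adjoint and preserves this class of $G$. The uniformly convergent series $\sum_me^{i\omega m}(1-\Pi)S^mf$ is therefore orthogonal to all such $G$, and vanishes almost surely. Spin trajectories have full support in the weak-$*$ topology. By continuity, the formal sum $\sum_me^{i\omega m}S^mf$ is unchanged by any modification of finitely many cells. Its atoms are the shifted atoms of $f$, so $f=0$.

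Let $F$ and $G$ be local functions of the column. Let $G_d$ be $G$ moved $d$ sites to the right, and put $c(m,d)=\langle S^mF;G_d\rangle$. Then
\be\label{gen}
\ell_G\,(1-z\T(\omega))^{-1}\hat F(\omega)=\sum_{d\ge0}z^d\sum_me^{i\omega m}c(m,d).
\ee
By Lemma 3 this is analytic in a neighborhood of $|z|\le1$, and the omitted terms with $d<0$ are analytic for $|z|>1$. Let $\omega\ne0$. Multiplication by $e^{-i\omega}-1$ replaces $c$ by $c'(m,d)=c(m+1,d)-c(m,d)$.

Call a function of the spins \emph{sharply localized} if it is approximated by functions of the sites within distance $l$, with an error that decays faster than any exponential in $l$. By the bound on chains of clock rings, the conditional expectations of $F$ and $G$ given the spins at one earlier or later time are sharply localized. The semigroup $e^{-\tau K}$ preserves this property.

Furthermore $\langle f,Kg\rangle=0$ when $f$ and $g$ depend on disjoint sets of sites. If $g$ is sharply localized, the front components of $(e^{-K}-1)g=-K\int_0^1e^{-\tau K}g\,d\tau$ therefore decay faster than any exponential in \emph{both} directions.

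For fixed $m$, condition on the spins at an earlier time. The conditional covariance decays faster than any exponential in $d$, and by the preceding remark so does $c'(m,d)$. Any finite number of values of $m$ thus contributes an entire function to Eq.~(\ref{gen}).

For $m\ge m_0$, with $m_0$ large, the Markov property gives
\[
c'(m,d)=\big\langle(e^{-K}-1)\tilde G_d,\;e^{-(m-m_0)K}\tilde F\big\rangle ,
\]
where $\tilde F$ and $\tilde G$ are sharply localized and have mean zero. For $1<|z|<1/t$, the sum over these $m$ and all $d\in\mathbb Z$ is
\[
e^{i\omega m_0}\big\langle g(z),\,(1-e^{i\omega}e^{-K(z)})^{-1}f(z)\big\rangle .
\]
The pairing is bilinear. The vector $f(z)$ depends only on $F$, the vector $g(z)$ only on $G$, and both are analytic for $|z|>1$. By reversibility, the terms with $m\le-m_0$ give a similar expression with $-\omega$.

By Lemma 1, Eq.~(\ref{gen}) now extends meromorphically to a disc of radius larger than $1/t$, independent of $F$, $G$ and $\omega$. Its only possible poles are the two simple solutions of $E(z)=\pm i\omega$ near $1/t$. Each residue is a functional of $F$ times a functional of $G$.

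The $\hat F$ are dense, and the $\ell_G$ separate generalized eigenvectors, which are continuous by Lemma 4. So every eigenvalue outside the essential radius produces a pole, and the poles just found correspond to spectral projections of rank at most one. If $\lambda_*>t$, then $\alpha<\lambda_*$, and some $\T_0(\omega)$ has an isolated eigenvalue of modulus $\lambda_*$. Isolated eigenvalues move continuously with $\omega$, so we would find a pole with $|z|<1/t$ at some $\omega\neq0$. This contradicts Lemma 1. Hence $\bar\lambda=t$, and the lemma follows for $\omega\ne0$. The case $\omega=0$ follows by the same continuity.
\done

The dependence on $\eps$ in Eq.~(\ref{bounds}) involves two norms, so we use the theorem of Keller and Liverani~\cite{KL} in the following form. Let a Banach space carry a second norm $|\cdot|\le\|\cdot\|$. Let operators $P_\eps$ have essential spectral radius at most $\alpha<1$ and satisfy
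\[
|P_\eps^nf|\le C|f|,\qquad \|P_\eps^nf\|\le C\alpha^n\|f\|+C|f|,\qquad \sup_{\|f\|\le1}|(P_\eps-P_0)f|\to0\quad(\eps\to0).
\]
Then, for small $\eps$, the resolvents are uniformly bounded on each compact subset of $|\lambda|>\alpha$ that avoids the spectrum of $P_0$. The spectral projection associated with a small circle around an eigenvalue of $P_0$ in that region has constant rank.

The hypotheses hold for the norms $\|\cdot\|_b$ and $\|\cdot\|_{b/2}$, by Eq.~(\ref{bounds}) and by iterating Lemma 4, since these norms are equivalent on atoms of bounded length. They hold equally with $b$ halved. The conclusions extend to a complex neighborhood of each real $\omega$, because $\T_\eps(\omega)$ is analytic uniformly in $\eps$. By the resolvent identity and Eq.~(\ref{bounds}), the resolvents at $\eps$ and at $0$ differ by $O(\eps)$ as maps from $\mathcal X_b$ to $\mathcal X_{b/2}$.

We apply this to
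\be
\G_\eps(z,\omega)=\sum_{d\ge0}z^d\sum_me^{i\omega m}\langle\sigma_0(m)\sigma_d(0)\rangle ,\qquad \sum_{d\ge0}C(d)z^d=\int_{-\pi}^\pi\G_\eps(z,\omega)\frac{d\omega}{2\pi}.
\ee
The function $\G_\eps$ has the form (\ref{gen}), with a spin at a given time defined as the upper limit of its short forward time averages. The functional $\ell_G$ on $\mathcal X_{b/2}$ is Lipschitz in $\eps$, because by Lemma 3 a cumulant of three local functions decays exponentially with the distance of the most isolated one from the other two. Hence $\G_\eps$ is meromorphic in a disc of radius larger than $1/t$. Away from the poles allowed by Lemma 5 it is analytic and equals $\G_0+O(\eps)$. Near $(z,\omega)=(1/t,0)$ it has at most two poles in $z$, counted with their order.

The last ingredient is the first order correction to $C(d)$.

\stat{Lemma 6}
\emph{At $\eps=0$, as $d\to\infty$, we have $\partial_\eps C(d)\sim\dfrac{s^4}{4v}\,d^2t^d$.}

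\prf
Let $\mathcal A_\tau$ be the set of particles of the BABP started from one particle at $j$, with law $P_j$, and let $W_\tau=\max\mathcal A_\tau-\min\mathcal A_\tau$. The function $\sigma_0\sigma_d$ is the vector $|Z\cdots Z\rangle$ on the bonds $1,\dots,d$, and $Z_j-t=s|1_j\rangle$. By Eq.~(\ref{babp}),
\be\label{first}
\langle\sigma_0\sigma_d,\,e^{-\tau K}(Z_j-t)\rangle=s^2t^{d-1}P_j(\mathcal A_\tau\subset[1,d]).
\ee
Summing over $j$ and integrating over both signs of $\tau$ gives $\partial_JC(d)=2s^2t^{d-1}\int_0^\infty\E(d-W_\tau)_+\,d\tau$.

In the normalization (\ref{resc}), the solvable line is $(J,J')=s^2(t',t'^2/2)/(1-t'^2)$, and on it $C(d)=t'^d$. At $t'=t$ one finds $\partial_\eps=\frac12ts^2(d/dt'+\partial_J)$. Therefore
\be\label{deriv}
\partial_\eps C(d)=t^d\Big[\frac{s^2d}2+s^4\int_0^\infty\E(d-W_\tau)_+\,d\tau\Big].
\ee

We claim that $W_\tau/\tau\to2v$ in probability. Let $\mathcal A'_\tau$ be the BABP started from density $s^2$ on $j\le0$ and from the empty state on $j>0$. By Lemma 1 at $\vartheta=O(1/\tau)$, its front satisfies $X_\tau/\tau\to v$ in probability. Its law seen from the front has a uniformly bounded $L^2$ density with respect to the Bernoulli measure. The particle density in any long prescribed window behind the front thus tends to $s^2$.

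The BABP is self-dual with duality function $(-t^2/s^2)^{|\mathcal A\cap\mathcal A'|}$~\cite{SL}. Averaging this identity over $\mathcal A_0'$ and reflecting gives
\[
P(j\in\mathcal A'_\tau)=s^2P_0(\max\mathcal A_\tau\ge j).
\]
For $j/\tau$ above $v$ the left side tends to zero. Its average over a window of $j/\tau$ just below $v$ tends to $s^2$. The right side is monotone in $j$, so $\max\mathcal A_\tau/\tau\to v$. The claim follows by symmetry.

Large times do not contribute to Eq.~(\ref{deriv}). By the gap, each probability in Eq.~(\ref{first}) is at most $Ct^{-d}e^{-\Delta\tau}$. It is also at most $e^{-l}$ when $j$ is at distance $l>10\tau$ from $[1,d]$, since a front advances at rate at most one. So the range $\tau>C'd$ gives $o(1)$ for large $C'$. By dominated convergence the integral is asymptotic to $\int_0^\infty(d-2v\tau)_+\,d\tau=d^2/4v$.
\done

\noindent\emph{Proof of the Theorem.}
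The front components of $\sigma_0$ are $st^{|j|}\Omega$ for $j\le0$. At $\eps=0$, therefore,
\[
\sum_{d\in\mathbb Z}z^d\langle\sigma_0(m)\sigma_d(0)\rangle=\frac{s^2}{(1-tz)(1-t/z)}\langle\Omega,e^{-|m|K(z)}\Omega\rangle .
\]
In the sum over $m$, the eigenvalue $E(z)$ contributes $\sinh E/(\cosh E-\cos\omega)$, with a weight that equals one at $z=1/t$. The rest of the spectrum contributes an analytic function that vanishes at $z=1/t$, because $\Omega$ is the left null vector there. Hence, near $(1/t,0)$,
\[
\G_0=\frac{N_0(z,\omega^2)}{\omega^2+E(z)^2},\qquad N_0\text{ analytic},\quad N_0(1/t,0)=2v .
\]

Take a small circle around $z=1/t$, and $\omega$ in a still smaller disc. On the circle $\G_\eps=\G_0+O(\eps)$. By the argument principle, $\G_\eps$ has two more poles than zeros inside. It has at most two poles, so it has no zeros. Thus $1/\G_\eps$ is analytic, and equals $1/\G_0+O(\eps)$ throughout. It is even in $\omega$ by time reversal, and real for real arguments. Rouch\'e's theorem in the variable $\omega^2$ gives
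\be\label{fact}
\G_\eps=\frac{N_\eps(z,\omega^2)}{\omega^2+Q_\eps(z)},\qquad Q_\eps=E^2+O(\eps),\quad N_\eps=N_0+O(\eps)\ne0 .
\ee
We fix $\omega_1$ and then $\eta_1$ so that this holds for $|\omega|\le2\omega_1$ and $|1-tz|\le2\eta_1$, with $|Q_\eps|<\omega_1^2$ there.

Put $z=e^{-u}/t$. Since $Q_0$ has a double zero at $u=0$,
\[
Q_\eps=\psi(u)^2\big[(u-u_0)^2+k^2\big],
\]
where $\psi$ is analytic and nonzero, $\psi(0)=v+O(\eps)$, and $u_0$ and $k^2$ are real and $O(\eps)$.

By Lemmas 1 and 5 and compactness, there is $\eta_2<\eta_1$ with the following property. For small $\eps$ and real $\omega$, all poles of $\G_\eps$ in the disc $\mathcal D=\{|tz|\le1+\eta_2\}$ have $|1-tz|<\eta_1$ and $|\omega|<\omega_1$. The function $\sum_d C(d)z^d$ is therefore analytic in the part of $\mathcal D$ with $|1-tz|\ge\eta_1$.

On the connected subset where $\eta_1\le|1-tz|\le2\eta_1$, the function $Q_\eps$ avoids the negative real axis. There we integrate Eq.~(\ref{fact}) over $|\omega|\le\omega_1$. We may replace $N_\eps(z,\omega^2)$ by $N_\eps(z,-Q_\eps)$ at the cost of an analytic term, and
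\[
\int_{-\omega_1}^{\omega_1}\frac{d\omega}{\omega^2+Q}=\frac\pi{\sqrt Q}-\frac2{\sqrt Q}\arctan\frac{\sqrt Q}{\omega_1},
\]
whose last term is analytic in $Q$. We obtain
\be\label{sqrt}
\sum_{d\ge0}C(d)z^d=\frac{a(u-u_0)}{\sqrt{(u-u_0)^2+k^2}}+\text{analytic},\qquad a(u-u_0)=\frac{N_\eps(z,-Q_\eps)}{2\psi(u)} .
\ee
This continues the function to all of $\mathcal D$, apart from the segment joining $u=u_0\pm ik$. At $\eps=0$ we have $a(0)=1$.

In Cauchy's formula for $C(d)$, push the contour to the boundary of $\mathcal D$. The loop around the segment gives the main term of Eq.~(\ref{main}), with $\rho=te^{u_0}$. The boundary gives a remainder $O(t^d(1+\eta_2)^{-d})$, which differs from its value at $\eps=0$ by $O(\eps\,t^d(1+\eta_2)^{-d})$.

Now expand Eq.~(\ref{main}) in $\eps$ at fixed $d$. Since $u_0$, $k^2$ and the change of $a$ are $O(\eps)$,
\[
\frac{C(d)-t^d}{\eps\,t^d}=-\frac{k^2}{\eps}\frac{d^2}4+O(d)+o(1),
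\]
where the constant in $O(d)$ is independent of $d$ and $\eps$. Let $\eps\to0$ and then $d\to\infty$. Lemma 6 gives $k^2/\eps\to-s^4/v$, which is Eq.~(\ref{ksq}).

For $B<B_0$, the number $k$ is imaginary and the integrand in Eq.~(\ref{main}) is positive. The main term is at least $\rho^d/2$, so it exceeds the remainder beyond a distance independent of $B$. At the finitely many shorter distances, positivity follows by continuity in $B$. Laplace's method gives the asymptotics in (i).

For $B>B_0$, the number $k$ is real. By stationary phase at $\theta=0$ and $\theta=\pi$, the main term is
\[
\rho^d\sqrt{\frac2{\pi kd}}\,\Big[{\rm Re}\big(a(ik)e^{i(kd-\pi/4)}\big)+O(1/d)\Big],
\]
and $a(ik)\ne0$. This proves (ii). In the limit (iii) we have $u_0d\to0$ and $a(ik\cos\theta)\to1$, and the integral becomes the standard representation of $J_0$.
\done

Table~\ref{tab} compares the line with the DMRG values of Ref.~\cite{BCF} and evaluates the bounds on the amplitude that follow from Eqs.~(\ref{ksq}) and (\ref{amp}),
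\be\label{encl}
\frac1{\pi\sqrt{B_0}}<A<\frac{\sqrt{1+4\kappa^2}}{\pi\sqrt{B_0}} .
\ee
The theorem also shows that a fit to a pure exponential times a cosine omits a factor $d^{-1/2}$. This factor becomes visible at distances larger than $1/k$.

\begin{table}[h]
\begin{tabular}{c|cc|c}
$\kappa$ & $B_0$ & $B_{c,2}^{\rm DMRG}$~\cite{BCF} & bounds on $A$\\
\hline
0.15 & 1.51667 & 1.5168(2) & 0.258 -- 0.270\\
0.20 & 1.05 & 1.0500(1) & 0.310 -- 0.335\\
0.25 & 0.75 & 0.75001(2) & 0.367 -- 0.411\\
0.30 & 0.53333 & 0.53337(5) & 0.435 -- 0.509\\
0.35 & 0.36429 & 0.36428(5) & 0.527 -- 0.644\\
0.40 & 0.225 & 0.22498(2) & 0.671 -- 0.860
\end{tabular}
\caption{The disorder field, its published numerical estimate, and the enclosure (\ref{encl}) rounded outward.}
\label{tab}
\end{table}

In conclusion, for every $0<\kappa<1/2$ the modulation of the spin correlation sets in exactly at the Peschel-Emery line, with $\beta_q=1/2$. The correlation length has a local minimum there, with a square root cusp on the unmodulated side. Near the line, the correlation function follows the Bessel form~(\ref{main}) out to arbitrarily large distances.

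The result is local in $B$. The width of the neighborhood is not explicit, and we have not excluded further changes of modulation far from the line. A natural next step is to prove $C(d)>0$ for all $B<B_0$. It would also be of interest to know whether the front velocity $v$ has a closed form.

\end{document}
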